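\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathbb{X}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Pinf}{\mathcal{P}^{\mathrm{inf}}}
\newcommand{\Phom}{\mathcal{P}^{\mathrm{hom}}}
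\newcommand{\op}{\mathrm{op}}
\newcommand{\cl}{\mathrm{cl}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Lax}{Lax}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\DBun}{DBun}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Euc}{Euc}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\fib}{fib}

\title{Differential Bundles for Algebraic Stacks\\ and in Derived Algebraic Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cruttwell and Lemay proved that the differential bundles over a scheme form the opposite of its category of quasicoherent sheaves. In this paper, we determine the differential bundles, and the maps between them, for all classical, higher, and derived Artin stacks. No hypothesis of finiteness, separation, or characteristic is imposed on the stacks. For algebraic spaces and Deligne--Mumford stacks the answer is the same as for schemes. For algebraic stacks, sheaves are replaced by quasicoherent complexes in degrees $0$ and $1$ whose $H^1$ is of finite type. We also classify all differential bundles over an arbitrary prestack. These results rest on a theorem about tangent $\infty$-categories: differential objects form a splitting of the tangent space functor.
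\end{abstract}

\tableofcontents

\section{Introduction}

What should a vector bundle be in a geometry whose tangent spaces are not vector spaces? Tangent categories \cite{Ros,CC14} offer a uniform answer, the \emph{differential bundles} of Cockett and Cruttwell \cite{CC18}. Among smooth manifolds, these are the vector bundles \cite{Mac}. Among schemes, Cruttwell and Lemay \cite[Theorem 4.28]{CL} showed that $F\mapsto \Spec\Sym F$ is an anti-equivalence from quasicoherent sheaves to differential bundles. Their affine result has since been extended to algebras over an operad \cite{Lan}, and Vooys \cite{Voo} has shown that a quasi-separated scheme is determined by its differential bundles. We know of no earlier classification for algebraic spaces or for stacks.

The statement for schemes cannot carry over unchanged. The tangent space of $B\mathbb{G}_m$ is $B\mathbb{G}_a$, which is not affine, whereas the proof in \cite{CL} begins by showing that the projection of a differential bundle is affine. Moreover, for stacks the equations defining differential bundles and their linear maps become coherent data. We therefore work with the tangent $\infty$-categories of Bauer, Burke, and Ching \cite{BBC}. A differential bundle over $X$ will mean a differential object, in their sense, of the slice over $X$. For ordinary tangent categories this recovers the usual notion (Remark \ref{rem:ordinary}).

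Our main results are as follows.
\begin{itemize}
\item Theorem \ref{thm:classical} and Corollary \ref{cor:stacks}: Among algebraic stacks, the differential bundles over $X$ form a $(2,1)$-category equivalent to
\[ \{F\in D_{\mathrm{qc}}(X) : H^i(F)=0 \text{ for } i\neq 0,1, \text{ and } H^1(F) \text{ is of finite type}\}^{\op}. \]
Among $n$-Artin stacks, one gets the opposite of the $1$-pseudo-coherent complexes in degrees $[0,n]$. Among algebraic spaces or Deligne--Mumford stacks, one gets the opposite of quasicoherent sheaves.

\item Theorems \ref{thm:cotangent} and \ref{thm:derived}: Over any derived prestack $X$, the differential bundles whose projection has a cotangent complex form the opposite of the $\infty$-category of locally bounded above quasicoherent complexes. The projection is $n$-Artin exactly when the complex is $1$-pseudo-coherent and lies in degrees $\leq n$.

\item Theorem \ref{thm:prestack}: Over any prestack, with no algebraicity condition on the total space, differential bundles are the modules satisfying the Kock--Lawvere axiom. Over $\Spec R$, those satisfying a Rim--Schlessinger condition are the product-preserving functors from $R$-modules to spaces. Among them, the ind-schemes correspond to strict pro-modules (Corollary \ref{cor:ind}).

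\item Theorem \ref{thm:retract}: In any left exact tangent $\infty$-category, the $\infty$-category of differential objects is a retract of that of pointed objects. The associated idempotent is the tangent space functor.
\end{itemize}

The last result handles all the coherence in the others. Its closest predecessor is Ching's theorem \cite{Ch} that a differential bundle in an ordinary tangent category is recovered from its projection and zero section. Ching expects an $\infty$-categorical version, and we supply one for a fixed base and in the presence of finite limits. The relation between individual differential objects and tangent spaces is due to \cite{CC14,BBC}. Our addition is a retraction of whole $\infty$-categories, which is what computes the spaces of linear maps.

The stacks that appear in the answer are well known. They are versions of the abelian cone stacks of \cite{BF,Pom,AP} and the linear stacks of \cite{Toe}. Monier \cite{Mon} proved that locally bounded above complexes embed contravariantly and fully faithfully into derived stacks with a $\mathbb{G}_m$-action. We show that the tangent structure alone picks out these stacks and their linear maps.

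\paragraph{Outline:} Section \ref{sec:background} fixes the categorical framework, and Section \ref{sec:retract} proves the retraction theorem. Section \ref{sec:prestacks} treats arbitrary prestacks, and Section \ref{sec:artin} treats Artin stacks. Section \ref{sec:future} lists some questions left open.

\paragraph{Conventions:} Limits and functors are meant $\infty$-categorically. Rings are commutative. Rings and modules are small, while $\cS$ is the $\infty$-category of spaces in a larger universe. Complexes and Tor-amplitudes are indexed cohomologically, so ``connective'' means ``in degrees $\leq 0$''. We write $\X_*$ for the pointed objects of $\X$.

\section{Background}\label{sec:background}

This section recalls the definitions we need from \cite{BBC}, which builds on \cite{Leu}, together with three standard facts about lax functors.

\subsection{Tangent $\infty$-Categories and Differential Objects}

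Put $W^n=\N[x_1,\dots,x_n]/(x_ix_j)_{i,j}$ and $W=W^1$. A \textbf{Weil algebra} is a finite tensor product of such semirings. It is a free $\N$-module on its nonzero monomials. We use two $(2,1)$-categories.
\begin{itemize}
\item $\E$ is the category of spans of finite sets. We write its objects as $\N^n$, so that a morphism is a matrix of finite sets. Taking cardinalities gives an $\N$-linear map. The category $\E$ has biproducts $\oplus$ and a tensor product distributing over them.
\item $\W$ has the Weil algebras as objects. A morphism $A\to A'$ assigns to each generator of $A$ a finite set labelled by nonzero monomials of $A'$, in such a way that summing the labels defines a homomorphism. The $2$-morphisms are label-preserving bijections. The tensor product is the coproduct of $\W$.
\end{itemize}
The underlying module functor $u:\W\to\E$ is monoidal, so $\W$ acts on $\E$. We write this action as $A\otimes M$.

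Call $g:M\to uA$ \textbf{square-zero} if any two elements of its image have product zero. For $M=\N^n$, let $j_M:M\to uW^n$ be the inclusion of the generators. The description of $\W$ gives:
\begin{equation}\label{eq:univ}
\Map_\W(W^n,A)\longrightarrow\Map_\E(M,uA),\qquad f\mapsto u(f)\circ j_M,
\end{equation}
is an equivalence onto the components of the square-zero maps.

The \textbf{tangent squares} in $\W$ are the foundational squares and the vertical lift square:
\[
\xymatrix{A\otimes W^{m+n}\ar[r]\ar[d] & A\otimes W^m\ar[d] && W^2\ar[r]^-{\mu}\ar[d] & W\otimes W\ar[d]^{b\mapsto 0}\\
A\otimes W^n\ar[r] & A && \N\ar[r] & W}
\]
Here $W\otimes W=\N[a,b]/(a^2,b^2)$, $\mu(x_1)=b$, and $\mu(x_2)=ab$.

\begin{definition}\cite{BBC}
A \textbf{tangent $\infty$-category} is an $\infty$-category $\X$ with an action $A\mapsto\T^A$ of $\W$ such that, for each object $E$, the functor $A\mapsto \T^AE$ sends tangent squares to pullbacks. We put $\T=\T^W$. We call $\X$ \textbf{left exact} if it has finite limits and every $\T^A$ preserves them.

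A \textbf{differential object} of such an $\X$ is a $\W$-module functor $\Phi:\E\to\X$ that preserves finite products. With all $\W$-module natural transformations, these form an $\infty$-category $\Diff(\X)$.
\end{definition}

There is a forgetful functor $U:\Diff(\X)\to\X_*$ sending $\Phi$ to $\Phi(\N)$, pointed by $\Phi(0)$. The \textbf{tangent space functor} $\T_*:\X_*\to\X_*$ sends $E$ to the fibre of $\T E\to E$ over the base point.

\subsection{Lax Functors}

Let $\mathcal C$ and $\mathcal D$ be $\W$-modules. A \textbf{lax functor} $G:\mathcal C\to\mathcal D$ is a functor with coherent \textbf{constraints} $G(\T^Ac)\to\T^AG(c)$. This is the direction customary for tangent categories. Formally, $G$ is a map of $\infty$-operads over $\mathcal{LM}^\otimes$ between the opposite modules which is the identity on $\W^{\op}$ \cite[Section 4.2]{HA}.

Lax functors form an $\infty$-category $\Lax(\mathcal C,\mathcal D)$ with a conservative functor to $\Fun(\mathcal C,\mathcal D)$, and composition is functorial in both variables. The $\W$-module functors, which we also call \textbf{strong}, form the full subcategory where all constraints are invertible. We use the following facts.
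\begin{itemize}
\item[(L1)] Evaluation at $\N$ is an equivalence from strong functors $\W\to\mathcal D$ to $\mathcal D$. Its inverse is $E\mapsto\T^\bullet E$.
\item[(L2)] If $\mathcal D$ has limits of a given shape and every $\T^A$ preserves them, then $\Lax(\mathcal C,\mathcal D)$ has such limits, computed pointwise. A lax functor whose values are initial objects is initial.
\item[(L3)] A left adjoint of a strong functor is lax, and the unit is a morphism of lax functors.
\end{itemize}
Here (L1) is the universal property of the free module, and (L3) is dual to \cite[Corollary 7.3.2.7]{HA}. For (L2), lax functors are the sections, cocartesian on inert edges, of a cocartesian fibration with fibres $\mathcal D^{\op}$ and transport functors $\T^A$. The assertion is then the pointwise computation of relative (co)limits of sections \cite[Sections 4.3.1 and 5.1.2]{HTT}.

\section{Differential Objects as Tangent Spaces}\label{sec:retract}

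Throughout this section, $\X$ is a left exact tangent $\infty$-category. We lift $\T_*$ to a functor $\Theta:\X_*\to\Diff(\X)$ and show that $\Theta$ is a left inverse of $U$.

\subsection{From Pointed Objects to Differential Objects}

We obtain the required coherent data from an adjunction.

\begin{lemma}\label{lem:s}
There are a lax functor $s:\E\to\W$ with $s(\N^n)=W^n$ and a morphism $j:1_\E\to us$ of lax functors with components $j_M$. Under \eqref{eq:univ}, the constraint $s(A\otimes M)\to A\otimes sM$ corresponds to $A\otimes j_M$.
\end{lemma}
\begin{proof}
Since $u$ is strong, the comma category of triples $(M,A,g:M\to uA)$ is a $\W$-module. Let $\mathcal K$ be the full subcategory where $g$ is square-zero. If $g$ is square-zero then so is $A'\otimes g$, so $\mathcal K$ is a submodule. The projections $p:\mathcal K\to\E$ and $r:\mathcal K\to\W$ are strong, and the maps $g$ form a morphism $p\to ur$ of strong functors. For $M=\N^n$,
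\[ \Map_{\mathcal K}\big((M,W^n,j_M),(M',A,g)\big)\simeq\Map_\E(M,M')\times_{\Map_\E(M,uA)}\Map_\W(W^n,A). \]
Every composite $M\to M'\to uA$ is square-zero. By \eqref{eq:univ}, the projection to $\Map_\E(M,M')$ is therefore an equivalence. So $p$ has a left adjoint $p^L(M)=(M,W^n,j_M)$.

Using (L3), put $s=rp^L$ and let $j$ be the composite $1\to pp^L\to urp^L$. The last assertion is the compatibility of $j$ with the constraints.
\end{proof}

By (L2), $\Lax(\E,\E)$ has a zero object $o$, which is constant at $0$. Put $\kappa=so$. This lax functor is constant at $\N$, and $1\to o$ induces a morphism $s\to\kappa$ whose components are the augmentations. For a pointed object $*\to E$, define $\Theta(E)$ by the pullback
\begin{equation}\label{eq:theta}
\begin{gathered}
\xymatrix{\Theta(E)\ar[r]\ar[d] & (\T^\bullet E)\circ s\ar[d]\\ (\T^\bullet *)\circ\kappa\ar[r] & (\T^\bullet E)\circ\kappa}
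\end{gathered}
\end{equation}
in $\Lax(\E,\X)$. This is functorial in $E$. By (L2), $\Theta(E)(M)$ is the fibre of $\T^{sM}E\to E$.

\begin{lemma}\label{lem:theta}
$\Theta(E)$ is a differential object, and $U\Theta\simeq\T_*$.
\end{lemma}
\begin{proof}
Write $\Phi=\Theta(E)$. Then $\Phi(0)=*$, and taking fibres in the foundational pullbacks shows that $\Phi$ preserves binary products. Also $\Phi(\N)=\T_*E$ as a pointed object, naturally in $E$.

It remains to show that each constraint $\alpha_{A,M}:\Phi(A\otimes M)\to\T^A\Phi(M)$ is invertible. This map is obtained by applying $\T^\bullet E$ to
\begin{equation}\label{eq:constraint}
\begin{gathered}
\xymatrix{s(A\otimes M)\ar[r]\ar[d] & A\otimes sM\ar[d]\\ \N\ar[r] & A}
\end{gathered}
\end{equation}
and taking vertical fibres. For $A=W$ and $M=\N$, Lemma \ref{lem:s} identifies \eqref{eq:constraint} with the vertical lift square. So $\alpha_{W,\N}$ is invertible. The source and target of $\alpha_{W,M}$ preserve finite products in $M$, so every $\alpha_{W,M}$ is invertible.

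As functors of $A$, the source and target of $\alpha_{A,M}$ both send the square $W^{m+n}=W^m\times_\N W^n$ to a pullback. For the source this holds because $\Phi$ preserves products, and for the target it is a tangent axiom. Since $\alpha_{\N,M}$ is the identity, all $\alpha_{W^n,M}$ are invertible. The general case follows from $\alpha_{A\otimes A',M}\simeq\T^A(\alpha_{A',M})\circ\alpha_{A,A'\otimes M}$.
\end{proof}

\subsection{Equivalence}

\begin{theorem}\label{thm:retract}
The functors $U:\Diff(\X)\to\X_*$ and $\Theta:\X_*\to\Diff(\X)$ satisfy $U\Theta\simeq\T_*$ and $\Theta U\simeq 1$.
\end{theorem}
\begin{proof}
Only the second equivalence remains. Naturality of $j$ along $1\to o$ gives a commutative square in $\Lax(\E,\E)$:
\begin{equation}\label{eq:key}
\begin{gathered}
\xymatrix{1_\E\ar[r]^{j}\ar[d] & us\ar[d]\\ o\ar[r] & u\kappa}
\end{gathered}
\end{equation}
Compose it with a differential object $\Phi$. At $M$, the resulting square consists of the inclusion $\Phi(M)\to\Phi(\N)\times\Phi(M)$ lying over $*\to\Phi(\N)$, so it is a pullback. By (L2), we obtain a pullback square in $\Lax(\E,\X)$ that is functorial in $\Phi$ and has initial vertex $\Phi$.

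Put $E=U\Phi$. By (L1), the morphism $\T^\bullet *\to\T^\bullet E$ is identified with $\Phi ou\to\Phi u$, naturally in $\Phi$. So the cospan in \eqref{eq:theta} is obtained by composing $\Phi$ with
\[ ou\kappa\longrightarrow u\kappa\longleftarrow us. \]
Both $ou\kappa$ and $o$ are initial by (L2). Hence this is the cospan of \eqref{eq:key}, by an identification that does not involve $\Phi$. Thus $\Phi\simeq\Theta U\Phi$, naturally in $\Phi$.
\end{proof}

In particular, a differential object is determined up to equivalence by its underlying pointed object. We will use the theorem in the following form, whose hypotheses do not mention the action of $\W$ beyond the functor $\T_*$.

\begin{corollary}\label{cor:split}
Let $V:\cQ\to\X_*$ and $L:\X_*\to\cQ$ be functors with $LV\simeq1$ and $VL\simeq\T_*$. Then $LU:\Diff(\X)\to\cQ$ is an equivalence with inverse $\Theta V$, and $U\Theta V\simeq V$.
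\end{corollary}
\begin{proof}
Since $U\Theta\simeq VL$, we have $LU\Theta V\simeq LVLV\simeq1$ and $\Theta VLU\simeq\Theta U\Theta U\simeq1$. Likewise $U\Theta V\simeq VLV\simeq V$.
\end{proof}

\begin{remark}\label{rem:ordinary}
Let $\X$ be the slice of an ordinary left exact tangent category over an object $X$. Let $\cQ$ be the category of differential bundles over $X$ and linear maps, as in \cite{CC18,CL}. Let $V$ remember the projection and zero section, and let $L$ be Ching's bundle $X\times_{\T X}\T E\times_EX$. The lift induces a linear isomorphism $1\cong LV$ \cite{Ch}, which is natural because linear maps commute with lifts. So Corollary \ref{cor:split} gives $\Diff(\X)\simeq\cQ$. See also \cite[5.12]{CC18} and \cite{Sch}.
\end{remark}

\section{Differential Bundles for Prestacks}\label{sec:prestacks}

We now classify differential bundles over an arbitrary base. We treat two settings at once. In the \textbf{classical} setting, $\cR$ is the category of rings, and modules are ordinary modules. In the \textbf{derived} setting, $\cR$ is the $\infty$-category of animated (simplicial commutative) rings, and modules are connective modules. In both, $B\oplus N$ denotes the trivial square-zero extension of $B$ by $N$.

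\subsection{Tangent $\infty$-Categories of Prestacks}

A \textbf{prestack} is a functor $X:\cR\to\cS$. Let $\cR_X$ be the $\infty$-category of pairs $(B,x)$ with $x\in X(B)$. Then $\cP_X=\Fun(\cR_X,\cS)$ is the $\infty$-category of prestacks over $X$. We usually omit $x$, and we regard every $B$-algebra as an object of $\cR_X$ by means of $x$.

Affine schemes act by products on affine schemes over $X$. Hence $\W$ acts on $\cR_X$ through the monoidal functor $A\mapsto\Z\otimes_\N A$, and it acts on $\cP_X$ by
\[ (\T^AE)(B)=E(B\otimes A). \]
For $X=\Spec\Z$, the object $\T E$ is the usual tangent bundle. For general $X$ it is the relative tangent bundle, as in the slice tangent structure of \cite{Ros,CC18}.

\begin{definition}
An object $E\in\cP_X$ is \textbf{infinitesimally linear} if $A\mapsto\T^AE$ sends tangent squares to pullbacks. It is \textbf{homogeneous} if it sends
\begin{equation}\label{eq:hom}
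\begin{gathered}
\xymatrix{B\oplus N\ar[r]\ar[d] & C\oplus N\ar[d]\\ B\ar[r] & C}
\end{gathered}
\end{equation}
to a pullback for every $B\to C$ in $\cR_X$ and every $C$-module $N$. These objects span full subcategories $\Pinf_X$ and $\Phom_X$.
\end{definition}

The first condition is just the tangent axiom. The second is the Rim--Schlessinger condition for split extensions.

\begin{lemma}\label{lem:tangent}
We have $\Phom_X\subseteq\Pinf_X$, and both are left exact tangent $\infty$-categories.
\end{lemma}
\begin{proof}
Tensor a tangent square with $B$. The underlying square of $B$-modules is a direct sum, indexed by monomials, of squares with two parallel identity sides. So we have a pullback of $B$-algebras. Its right side is a trivial square-zero extension $C\oplus N\to C$, and the pullback of this along any $B'\to C$ is $B'\oplus N\to B'$. The square therefore has the form \eqref{eq:hom}, which proves the inclusion.

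Both classes are closed under limits, and every $\T^A$ preserves limits. The class $\Pinf_X$ is closed under $\T^{A'}$ because $(\T^A\T^{A'}E)(B)\simeq(\T^AE)(B\otimes A')$ naturally in $A$. The class $\Phom_X$ is closed under $\T^{A'}$ because tensoring \eqref{eq:hom} with $A'$ gives a square of the same form.
\end{proof}

\begin{definition}
The $\infty$-category of \textbf{differential bundles} over a prestack $X$ is $\DBun(X)=\Diff(\Pinf_X)$. The pointed object underlying a differential bundle consists of its \textbf{total space} $E$, \textbf{projection} $E\to X$, and \textbf{zero section} $z:X\to E$.
\end{definition}

Suppose that $\mathcal C\subseteq\Pinf_{\Spec\Z}$ is a full subcategory closed under finite limits and $\T$, and hence under all $\T^A$. For $X\in\mathcal C$, the slice $\mathcal C_{/X}$ is a full subcategory of $\Pinf_X$ with the same closure properties. So the differential bundles over $X$ \emph{in $\mathcal C$}, namely $\Diff(\mathcal C_{/X})$, form the full subcategory of $\DBun(X)$ where the total space lies in $\mathcal C$.

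\subsection{From Differential Bundles to Modules}

Let $\cM_X$ be the $\infty$-category of pairs $(B,N)$, where $B\in\cR_X$ and $N$ is a $B$-module. A morphism $(B,N)\to(C,N')$ consists of a map $B\to C$ and a $B$-linear map $N\to N'$. Let $\cM_X^{\mathrm{fr}}$ be the full subcategory where $N$ is finite free. For $f:B\to C$ and a $C$-module $N$, restriction of scalars gives a morphism $\rho_{f,N}:(B,N)\to(C,N)$.

\begin{definition}
Let $\Add(X)$ be the $\infty$-category of functors $G:\cM_X\to\cS$ that preserve finite products in $N$ and invert all $\rho_{f,N}$.

Let $\Euc(X)$ be the $\infty$-category of functors $G:\cM^{\mathrm{fr}}_X\to\cS$ that preserve finite products in $N$ and invert $\rho_{f,N}$ whenever $f$ is $B\to B\otimes A$ for a Weil algebra $A$, and $N$ is finite free over $B\otimes A$.
\end{definition}

A product-preserving functor from finite free $B$-modules to spaces is a connective complex of $B$-modules. So $\Euc(X)$ consists of the presheaves $G$ of connective complexes of $\mathcal O$-modules for which $G(B)\otimes A\to G(B\otimes A)$ is always an equivalence. This is the Kock--Lawvere axiom.

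The category $\Add(X)$ is simple to describe when $X$ is affine:
\begin{equation}\label{eq:affine}
\Add(\Spec R)\simeq\{\text{functors }\Mod_R\to\cS\text{ preserving finite products}\}.
\end{equation}
Indeed, restriction of scalars to $R$ is right adjoint to the fully faithful functor $N\mapsto(R,N)$, and the counit consists of maps $\rho$. Precomposition with these two functors gives \eqref{eq:affine}.

For a pointed object $E$ of $\cP_X$, define
\[ LE(B,N)=\fib\big(E(B\oplus N)\to E(B)\big). \]

\begin{lemma}\label{lem:L}
If $E$ is infinitesimally linear, then $LE$ restricts to an object of $\Euc(X)$. If $E$ is homogeneous, then $LE\in\Add(X)$.
\end{lemma}
\begin{proof}
In the first case, $LE(B,B\otimes M)=\Theta(E)(M)(B)$ for $M\in\E$. For $C=B\otimes A$ and $N=C\otimes M$, the square \eqref{eq:hom} is $B$ tensored with \eqref{eq:constraint}. So $LE(\rho_{f,N})$ is the constraint $\alpha_{A,M}$ evaluated at $B$. Both conditions now follow from Lemma \ref{lem:theta}.

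In the second case, taking vertical fibres after applying $E$ to \eqref{eq:hom} shows that $LE$ inverts every $\rho_{f,N}$. Clearly $LE(B,0)=*$. For $B$-modules $N$ and $N'$, apply homogeneity to the augmentation $B\oplus N\to B$ and the module $N'$. This gives
\[ E(B\oplus N\oplus N')\simeq E(B\oplus N)\times_{E(B)}E(B\oplus N'), \]
so $LE$ preserves finite products.
\end{proof}

\subsection{From Modules to Differential Bundles}

For $G$ in $\Euc(X)$ or $\Add(X)$, put $VG(B)=G(B,B)$, pointed by $G(B,0)=*$.

\begin{lemma}\label{lem:V}
If $G\in\Euc(X)$, then $VG$ is infinitesimally linear. If $G\in\Add(X)$, then $VG$ is homogeneous.
\end{lemma}
\begin{proof}
In the first case consider $B$ tensored with a tangent square, and in the second consider a square \eqref{eq:hom}. For each vertex $B'$, the map $G(B,B')\to G(B',B')$ is an equivalence, naturally in the $B$-algebra $B'$. So it suffices to apply $G(B,-)$ to the underlying square of $B$-modules. That square is a finite direct sum of squares with two parallel identity sides. Its image is therefore a product of pullbacks.
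\end{proof}

\subsection{Equivalence}

\begin{theorem}\label{thm:prestack}
Let $X$ be any prestack, classical or derived. Then $LU$ gives equivalences
\[ \DBun(X)\simeq\Euc(X)\qquad\text{and}\qquad\Diff(\Phom_X)\simeq\Add(X). \]
In both cases, the bundle corresponding to $G$ has total space $VG$.
\end{theorem}
\begin{proof}
By Lemmas \ref{lem:L} and \ref{lem:V}, we need only check the two hypotheses of Corollary \ref{cor:split}. Since $B\oplus B=B\otimes W$ as augmented $B$-algebras, we have $VL\simeq\T_*$. Next, consider the square
\[ \xymatrix{(B,N)\ar[r]\ar[d] & (B\oplus N,B\oplus N)\ar[d]\\ (B,0)\ar[r] & (B,B)} \]
which is natural in $(B,N)$. It lies in $\cM_X^{\mathrm{fr}}$ when $N$ is finite free. Applying $G$ gives a map $G\to LVG$, natural in $G$. Now
\[ G(B\oplus N,B\oplus N)\simeq G(B,B\oplus N)\simeq G(B,B)\times G(B,N), \]
where in the case of $\Euc(X)$ we use $B\oplus B^n=B\otimes W^n$. Under this identification, the right side of the square becomes the first projection and the top becomes the inclusion of the second factor. So $G\to LVG$ is an equivalence.
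\end{proof}

Pullback along $Y\to X$ is restriction along $\cR_Y\to\cR_X$. It commutes with $U$, $L$, and all $\T^A$, so these equivalences commute with pullback. For set-valued functors, the first one is a form of the description of differential objects in synthetic differential geometry in \cite{CC18}.

As a first application, consider ind-schemes, that is, filtered colimits of schemes along closed immersions. A pro-module is \textbf{strict} if it can be represented by a system with surjective transition maps.

\begin{corollary}\label{cor:ind}
In the classical setting, the differential bundles over $\Spec R$ whose total space is an ind-scheme form the opposite of the category of strict pro-$R$-modules.
\end{corollary}
\begin{proof}
Schemes are homogeneous, and so are their filtered colimits. If $E=\varinjlim E_i$, then the zero section factors through some $E_{i_0}$. Under \eqref{eq:affine},
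\[ LE=\varinjlim_{i\geq i_0}\Hom_R(z^*\Omega_{E_i/R},-), \]
and the transition maps between these modules are surjective. Conversely, for a surjective system $(F_i)$, the functor $V$ sends $\varinjlim\Hom_R(F_i,-)$ to the ind-scheme $\varinjlim\Spec\Sym F_i$. Finally, pro-modules embed contravariantly and fully faithfully into functors on $\Mod_R$.
\end{proof}

\begin{example}
The two halves of Theorem \ref{thm:prestack} are different. For an ordinary ring $B$, let $E(B)=B$ if $2$ is invertible in $B$, and $E(B)=0$ otherwise. This module satisfies the Kock--Lawvere axiom, so it is a differential bundle over $\Spec\Z$. It is not homogeneous, as one sees from $\Z\to\mathbb Q$ and $N=\mathbb Q$.
\end{example}

\subsection{Differential Bundles as Monoid Actions}

MacAdam \cite{Mac} showed that the sum of a differential bundle is determined by its other structure. Grabowski and Rotkiewicz \cite{GR} characterized smooth vector bundles by their scalar multiplication. Both have coherent analogues here.

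Let $\DD=\Spec\Z[t]/(t^2)$. Let $H$ be either the multiplicative monoid $\mathbb A^1$ or its submonoid $\DD\sqcup\{1\}$, pointed by $0$. As presheaves of pointed sets on flat affine $\Z$-schemes, $H$ is a commutative monoid for the smash product and $\DD$ is an ideal. Left Kan extension to prestacks and pullback to $X$ preserve colimits and finite products. So $H$ is a commutative algebra in $((\cP_X)_*,\wedge)$, and $\DD\to H$ is a map of $H$-modules.

For an $H$-module $E$, restricting the action to $\DD$ gives a \textbf{lift}
\[ \lambda:E\to\underline{\Map}_*(\DD,E)=\T_*E. \]
Call $E$ \textbf{regular} if it is infinitesimally linear and $\lambda$ is an equivalence.

\begin{proposition}\label{prop:action}
$\DBun(X)$ is equivalent to the $\infty$-category of regular $H$-modules, compatibly with total spaces and zero sections.
\end{proposition}
\begin{proof}
Let $V'$ forget the action. Let $L'E=\underline{\Map}_*(\DD,E)$, with $H$ acting through $\DD$. The lift $\T_*E\to\T_*\T_*E$ of $L'E$ is induced by the multiplication of $\DD$, that is, by $t\mapsto ab$. The vertical lift pullback gives an equivalence $\T_*E\times\T_*E\simeq\T(\T_*E)$. Under it, the projection to $\T_*E$ is the first projection and this lift is the inclusion of the second factor. So $L'E$ is regular.

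Clearly $V'L'=\T_*$. For an $H$-module $E$, the map $\lambda$ is the unit $E\to\underline{\Map}_*(H,E)$ of coinduction followed by restriction to $\DD$. It is thus a natural $H$-linear map $E\to L'V'E$, which is invertible when $E$ is regular. Now apply Corollary \ref{cor:split}.
\end{proof}

\section{Differential Bundles for (Derived) Artin Stacks}\label{sec:artin}

We now find the differential bundles that are algebraic. We work in the derived setting until Section \ref{sec:classical}, where we pass to classical stacks.

\subsection{From Complexes to Differential Bundles}

Let $\QCoh(X)=\lim_{(B,x)\in\cR_X}D(B)$, where $D(B)$ is the derived $\infty$-category. Let $\QCoh^-(X)$ consist of the $F$ such that every $x^*F$ is bounded above. For such an $F$, define $h_F\in\Add(X)$ and the linear stack $\V(F)=Vh_F$ by
\[ h_F(B,x,N)=\Map_B(x^*F,N),\qquad\V(F)(B,x)=\Map_B(x^*F,B). \]
The following form of the Yoneda lemma is standard in deformation theory (compare \cite[Section 3.2]{DAG}).

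\begin{lemma}\label{lem:yoneda}
The functor $h:\QCoh^-(X)^{\op}\to\Add(X)$ is fully faithful.
\end{lemma}
\begin{proof}
Both $\QCoh^-(X)^{\op}$ and $\Fun(\cM_X,\cS)\simeq\Fun(\cM_{\Spec\Z},\cS)_{/X}$ turn colimits in $X$ into limits. So we may take $X=\Spec R$ and use \eqref{eq:affine}.

Each $h_F:\Mod_R\to\cS$ is reduced and sends pushouts to pullbacks. For functors $G$ with these properties there is a natural equivalence $G\simeq\Omega G\Sigma$. Hence $G\mapsto G\Sigma$ is an autoequivalence of the category they form, with inverse $G\mapsto\Omega G$. It sends $h_F$ to $h_{F[-1]}$, naturally in $F$. We may thus shift any two given complexes until both are connective, and then the Yoneda lemma applies.
\end{proof}

An object $E\in\cP_X$ \textbf{has a cotangent complex} $\LL_{E/X}\in\QCoh^-(E)$ if
\[ \fib_e\big(E(B\oplus N)\to E(B)\big)\simeq\Map_B(e^*\LL_{E/X},N) \]
naturally in $(B,e,N)\in\cM_E$.

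\begin{theorem}\label{thm:cotangent}
For any derived prestack $X$, the differential bundles over $X$ whose projection has a cotangent complex form an $\infty$-category equivalent to $\QCoh^-(X)^{\op}$. A complex $F$ corresponds to a bundle with total space $\V(F)$, and a bundle $E$ corresponds to $z^*\LL_{E/X}$.
\end{theorem}
\begin{proof}
Suppose that $E$ has a cotangent complex. Apply $E$ to \eqref{eq:hom} and take vertical fibres over $e\in E(B)$. The result is the equivalence
\[ \Map_B(e^*\LL_{E/X},N)\simeq\Map_C(C\otimes_Be^*\LL_{E/X},N), \]
so $E$ is homogeneous. If $E$ is pointed by $z$, then $LE\simeq h_{z^*\LL_{E/X}}$ by definition.

Conversely, $\V(F)(B\oplus N)\simeq\V(F)(B)\times\Map_B(x^*F,N)$. So $\V(F)$ has a cotangent complex, namely the pullback of $F$. Thus the second equivalence of Theorem \ref{thm:prestack} identifies the bundles in question with the essential image of $h$. Lemma \ref{lem:yoneda} finishes the proof.
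\end{proof}

\subsection{Tangent $\infty$-Category of Artin Stacks}

In either setting, a $0$-Artin stack is an algebraic space. For $n\geq1$, an $n$-Artin stack is an \'etale sheaf that admits an \textbf{atlas}: a smooth surjective $(n-1)$-Artin morphism from a disjoint union of affine schemes. A morphism is $n$-Artin if all its base changes to affine schemes are. Classical $1$-Artin stacks are the algebraic stacks of \cite{Stacks}. We use the following foundational facts; see \cite[Section 5.1]{DAG}, \cite[Chapters 1.3, 1.4, and 2.2]{HAG}, and \cite[Section 3.3]{Toe}.
\begin{itemize}
\item[(A1)] The $n$-Artin stacks are closed under finite limits. Being an $n$-Artin morphism of \'etale sheaves is \'etale local on the target. If $X$ is $n$-Artin, then $E\to X$ is $n$-Artin if and only if $E$ is. Points lift to an atlas \'etale locally.
\item[(A2)] A derived $n$-Artin morphism has a cotangent complex, which lies in degrees $\leq n$. It is perfect of Tor-amplitude in $[0,n]$ if the morphism is smooth. Cotangent complexes satisfy base change and the transitivity triangle.
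\item[(A3)] If $P$ is perfect of Tor-amplitude in $[0,m]$, then $\V(P)$ is smooth and $m$-Artin over its base.
\item[(A4)] Restriction to ordinary rings gives a functor $Y\mapsto Y^{\cl}$ from derived to classical $n$-Artin stacks. It has a fully faithful left adjoint $\iota$, which preserves affine schemes and atlases.
\end{itemize}

\begin{definition}
A complex $F\in\QCoh(X)$ is \textbf{$1$-pseudo-coherent} if for every $(B,x)\in\cR_X$ there is, \'etale locally on $B$, a cofibre sequence
\begin{equation}\label{eq:pc}
P\longrightarrow x^*F\longrightarrow N
\end{equation}
with $N$ connective and $P$ perfect of Tor-amplitude in $[1,\infty)$. For $n\geq0$, let $\cQ_n(X)$ consist of the $1$-pseudo-coherent $F$ such that every $x^*F$ lies in degrees $\leq n$.
\end{definition}

These conditions are stable under pullback. When $X$ is Artin, they can be checked on an atlas. The first half of the next lemma is a derived form of the algebraicity of abelian cones in \cite{AP}.

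\begin{lemma}\label{lem:artin}
If $F\in\cQ_n(X)$, then $\V(F)\to X$ is $n$-Artin. If $E\to X$ is $n$-Artin, then $\LL_{E/X}\in\cQ_n(E)$.
\end{lemma}
\begin{proof}
We may take $X=\Spec B$. For connective $N$, the stack $\V(N)$ is the spectrum of the free animated $B$-algebra on $N$. Together with (A2), this settles the case $n=0$. So let $n\geq1$.

The prestack $\V(F)$ is an \'etale sheaf by descent for modules. By (A1), we may assume that \eqref{eq:pc} exists over $B$. The cofibre sequence $N[-1]\to P\to F$ shows that $P$ lies in degrees $\leq n$, so $P$ has Tor-amplitude in $[1,n]$. For every $B$-algebra $C$, the complex $P^\vee\otimes_BC$ lies in degrees $\leq-1$. Hence $\V(P)(C)$ is connected.

The base change of the zero section $\Spec B\to\V(P)$ along any $C$-point is therefore $\V(P[1]\otimes_BC)$. This has a section, and it is smooth and $(n-1)$-Artin over $C$ by (A3). So the zero section is smooth, surjective, and $(n-1)$-Artin. Its base change along $\V(F)\to\V(P)$ is $\V(N)\to\V(F)$, which is thus an atlas.

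For the second assertion, let $Y\to E$ be an atlas. A point $e$ of $E$ lifts \'etale locally to a point $y$ of $Y$. Transitivity gives a cofibre sequence
\[ y^*\LL_{Y/E}[-1]\longrightarrow e^*\LL_{E/X}\longrightarrow y^*\LL_{Y/X}. \]
By (A2), it has the form \eqref{eq:pc} and its middle term lies in degrees $\leq n$.
\end{proof}

\begin{proposition}
In both settings, $n$-Artin stacks form a left exact tangent $\infty$-category.
\end{proposition}
\begin{proof}
A derived $n$-Artin stack $E$ has a cotangent complex over $\Spec\Z$, so it is homogeneous. Its tangent bundle is $\V(\LL_E)\to E$, which is $n$-Artin by Lemma \ref{lem:artin}. Now use (A1) and Lemma \ref{lem:tangent}. The classical case follows from (A4), because $(-)^{\cl}$ commutes with limits and with every $\T^A$.
\end{proof}

\subsection{Differential Bundles in Derived Artin Stacks}

\begin{theorem}\label{thm:derived}
Let $X$ be a derived prestack and $n\geq0$. The differential bundles over $X$ with $n$-Artin projection form an $\infty$-category equivalent to $\cQ_n(X)^{\op}$. If $X$ is $n$-Artin, these are exactly the differential bundles over $X$ in the tangent $\infty$-category of derived $n$-Artin stacks.
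\end{theorem}
\begin{proof}
By (A2), such a bundle corresponds under Theorem \ref{thm:cotangent} to $z^*\LL_{E/X}$. By Lemma \ref{lem:artin}, this complex lies in $\cQ_n(X)$, and every complex in $\cQ_n(X)$ gives a bundle with $n$-Artin projection. The last sentence follows from (A1).
\end{proof}

\subsection{Differential Bundles in Classical Artin Stacks}\label{sec:classical}

Let $X$ be a classical $n$-Artin stack. Its quasicoherent derived $\infty$-category is $D_{\mathrm{qc}}(X)=\QCoh(\iota X)$. This has the usual $t$-structure, whose truncations are computed on an atlas. The functor $\iota$ does not commute with tangent bundles of singular stacks, so the next theorem is not a special case of Theorem \ref{thm:derived}.

\begin{theorem}\label{thm:classical}
The differential bundles over $X$ in the tangent $\infty$-category of classical $n$-Artin stacks form an $\infty$-category equivalent to the opposite of
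\[ \cQ_n^{\cl}(X)=\{F\in D_{\mathrm{qc}}(X): F\text{ is $1$-pseudo-coherent and }H^i(F)=0\text{ for }i\notin[0,n]\}. \]
A complex $F$ corresponds to a bundle with total space $\V(F)^{\cl}$, and a bundle $E$ corresponds to $\tau^{\geq0}z^*\LL_{\iota E/\iota X}$.
\end{theorem}
\begin{proof}
For a pointed derived $n$-Artin stack $Y$ over $\iota X$, put $\Lambda Y=z^*\LL_{Y/\iota X}\in\cQ_n(\iota X)$. Since $LY\simeq h_{\Lambda Y}$, Lemma \ref{lem:yoneda} makes $\Lambda$ a contravariant functor. The proof of Theorem \ref{thm:prestack} gives $\V\Lambda\simeq\T_*$ and $\Lambda\V\simeq1$.

Let $\X$ be the tangent $\infty$-category of classical $n$-Artin stacks over $X$. Define functors between $\X_*$ and $\cQ_n^{\cl}(X)^{\op}$ by
\[ L^{\cl}E=\tau^{\geq0}\Lambda(\iota E),\qquad V^{\cl}F=\V(F)^{\cl}. \]
The second is well defined by Lemma \ref{lem:artin}, (A1), and (A4). For the first, work on an atlas. If $P\to K$ has connective cofibre, then so does $P\to K\to\tau^{\geq0}K$, since the cofibre of the second map is $(\tau^{<0}K)[1]$. So $\tau^{\geq0}$ preserves $1$-pseudo-coherence. It remains to check the hypotheses of Corollary \ref{cor:split}.

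If $B$ is an ordinary ring and $x\in X(B)$, then $x^*\tau^{<0}K$ lies in negative degrees. So $\Map_B(x^*\tau^{<0}K,B)$ is contractible, and $\V(\tau^{\geq0}K)^{\cl}\to\V(K)^{\cl}$ is an equivalence. Hence there are natural equivalences
\[ V^{\cl}L^{\cl}E\simeq\V(\Lambda\iota E)^{\cl}\simeq(\T_*\iota E)^{\cl}\simeq\T_*E. \]

Now let $F\in\cQ_n^{\cl}(X)$. The counit $c:\iota(\V(F)^{\cl})\to\V(F)$ is a pointed map over $\iota X$. It induces a map
\[ F\simeq\Lambda\V(F)\longrightarrow K:=\Lambda\iota(\V(F)^{\cl}), \]
natural in $F$. Let $x:\Spec B\to X$ be part of an atlas, and let $I$ be an injective $B$-module. Both $B$ and $B\oplus I$ are ordinary rings, and $c$ is an equivalence on ordinary rings. So $\Map_B(x^*K,I)\to\Map_B(x^*F,I)$ is an equivalence. Taking $\pi_i$ gives
\[ \Hom_B(H^i(x^*K),I)\cong\Hom_B(H^i(x^*F),I)\qquad(i\geq0). \]
As this holds for every injective $I$, the map $F\to K$ is an isomorphism on $H^i$ for $i\geq0$. Since $F$ lies in degrees $\geq0$, we get a natural equivalence $F\simeq\tau^{\geq0}K=L^{\cl}V^{\cl}F$.
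\end{proof}

\begin{corollary}\label{cor:stacks}
\leavevmode
\begin{enumerate}
\item[(i)] Among algebraic stacks, the differential bundles over $X$ form the opposite of the $(2,1)$-category of $F\in D_{\mathrm{qc}}(X)$ with cohomology in degrees $0$ and $1$ and with $H^1(F)$ of finite type.
\item[(ii)] The projection of such a bundle is affine if and only if it has unramified diagonal, if and only if $H^1(F)=0$.
\item[(iii)] Among Deligne--Mumford stacks, algebraic spaces, or schemes, the differential bundles over $X$ form the opposite of the category of quasicoherent sheaves on $X$.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) Work on an affine chart $\Spec B$, with $F$ in degrees $0$ and $1$. Given \eqref{eq:pc}, the perfect complex $P$ lies in degrees $\leq1$. So $H^1(P)$ is finitely generated, and it surjects onto $H^1(F)$. Conversely, $r$ generators of $H^1(F)$ give a map $B^r[-1]\to F$ with connective cofibre. Now apply Theorem \ref{thm:classical} with $n=1$.

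(ii) If $H^1(F)=0$, the total space is $\Spec\Sym H^0(F)$, which is affine over $X$. Affine morphisms have unramified diagonal. If the diagonal is unramified, there are no nontrivial infinitesimal automorphisms. So on a chart, the fibre $\Map_B(x^*F,I)$ of $E(B\oplus I)\to E(B)$ has trivial $\pi_1$. For injective $I$ this group is $\Hom_B(H^1(x^*F),I)$, so $H^1(F)=0$.

(iii) Each of these classes is closed under finite limits and contains every stack affine over one of its members. This includes the tangent bundle $\Spec\Sym\Omega$ of a member. All morphisms in these classes have unramified diagonal, so the claim follows from (i) and (ii).
\end{proof}

By Remark \ref{rem:ordinary}, the case of schemes is the theorem of Cruttwell and Lemay. By Proposition \ref{prop:action}, Theorems \ref{thm:derived} and \ref{thm:classical} also classify the Artin stacks over $X$ with a regular action of $\mathbb A^1$.

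\begin{example}
Over an algebraic stack $X$, the complexes $\mathcal O$ and $\mathcal O[-1]$ give the bundles $\mathbb G_a$ and $B\mathbb G_a$. The linear maps $\mathbb G_a\to B\mathbb G_a$ form a groupoid with $\pi_0=H^1(X,\mathcal O)$ and $\pi_1=H^0(X,\mathcal O)$. So for nonempty $X$, the differential bundles in algebraic stacks never form an ordinary category.

Over $\Spec\Z$, the complex $(\Z/p)[-1]$ gives the quotient $[\mathbb A^1/\mathbb G_a]$ for the action $t\cdot v=v+pt$. Its fibre is a point away from $p$, and is $\mathbb G_a\times B\mathbb G_a$ at $p$.
\end{example}

\section{Future Work}\label{sec:future}

We close with three questions that are not settled here.
\begin{itemize}
\item According to \cite{Sch}, Arro and Ching are developing a definition of differential bundle in a general tangent $\infty$-category. We have not compared it with ours. By Corollary \ref{cor:split}, it would suffice to show that their bundles over a fixed base also split the relative tangent space functor.
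\item Connections in the tangent category of affine schemes are studied in \cite{CLV}. It would be natural to ask whether a connection on $\V(F)$ amounts to a trivialization of the Atiyah class of $F$.
\item Corollary \ref{cor:split} holds in every left exact tangent $\infty$-category. Applying it to spectral, analytic, or differentiable stacks requires an analogue of Lemma \ref{lem:artin} in each case.
\end{itemize}

\end{document}
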